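# Reciprocity, Diversity, and Learning about a Changing State

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian agents track a changing state using private signals and their neighbors' most recent estimates, as in Dasaratha, Golub and Hak (2023). We ask whether diversity of signal precisions is necessary or sufficient for aggregating information on arbitrary networks. On undirected networks it is necessary. In every equilibrium, the precision of each agent's social information is at most an explicit index of her neighbors' signal diversity plus a constant, and the complete network attains the index. Diversity is sufficient on all networks if and only if the gap between precisions is at least twice the persistence of the state. On directed networks it is not necessary. With identical signals and degree $d$, all agents' equilibrium errors can vanish, and the best possible rate is $d^{-1/3}$.

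## 1. Introduction

A group can keep up with changing conditions only if its members can separate what is new in each other's behavior from what is old. Dasaratha, Golub and Hak (2023), henceforth DGH, propose that this ability rests on *signal diversity*. Neighbors whose private signals differ in precision mix new and old information in different proportions, and an observer can compare them to isolate the new part.

DGH establish this for particular networks. Dense stochastic block models with diverse signals have an equilibrium with aggregation errors of order $1/n$. With identical signals, errors are bounded away from zero when each agent's neighbors all have the same neighborhood. Among undirected networks, that covers the complete and complete bipartite graphs. For general networks with degrees at most $d$, they show that identical signals rule out the rate $1/d$, and they note that slower convergence remains possible. This leaves open whether signal diversity is needed for aggregation at all, and whether it is enough outside block models.

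We make three contributions. The *first* settles necessity for all undirected networks. With identical signals of precision $\tau$ and a state of persistence $\rho$, every agent's aggregation error in every equilibrium is at least
$$\frac{1}{(1+\tau)^2+\rho^2\tau}.$$
More generally, the precision of her social information is at most a constant plus her degree times the difference between the arithmetic and harmonic means of her neighbors' precisions. No undirected network improves on the complete one by more than a constant.

The *second* is an exact threshold for sufficiency. Suppose everyone observes many agents of each of two precisions, which differ by $\Delta$. Errors vanish on all such networks, in all equilibria, if and only if $\Delta\ge 2|\rho|$. Below the threshold, removing old information can amplify neighbors' mistakes from one period to the next.

The *third* shows that one-way links can replace signal diversity. We construct directed networks, with identical signals and identical degrees, that have an equilibrium in which every error is $O(d^{-1/3})$. No network achieves a better rate.

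**An example.** Let $\rho=\tau=1$, and consider a node $i$ in an undirected network. A neighbor $j$ whose social information has error variance $\kappa_j$ puts weight $(1+\kappa_j)/(2+\kappa_j)$ on her private signal. Neighbors in different positions therefore use different weights, which looks like the variation an observer needs.

This variation turns out to be of little use. The error in $j$'s action is
$$\alpha_j=\frac{e_j-\nu+(1+\kappa_j)\eta_j}{2+\kappa_j},$$
where $e_j$ is the error in her social information, $\nu$ is the latest innovation, and $\eta_j$ is her signal noise. Because links are reciprocal, $j$ has seen the previous action at node $i$. Call its error $X$. Since $j$ used that action optimally, $\operatorname{Cov}(e_j,X)=\kappa_j$, and so
$$\operatorname{Cov}(\alpha_j,\;X-2\nu)=\frac{\kappa_j+2}{2+\kappa_j}=1$$
whatever else $j$ observes. Any combination of the $\alpha_j$ with coefficients summing to one also has covariance one with $X-2\nu$, whose variance is at most $5$. The aggregation error at $i$ is thus at least $0.2$. On a large complete network it is about $0.247$.

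**Outline.** Sections 2 and 3 give the model and the basic inequality. Section 4 states the main results. Section 5 relates them to earlier work, and Section 6 considers longer memory and proper priors. Proofs are in the appendices.

## 2. Model

The model is that of DGH.

**State of the world.** The state follows $\theta_t=\rho\theta_{t-1}+\nu_t$ for $t\in\mathbb Z$, where $0<|\rho|\le1$ and $\nu_t\sim\mathcal N(0,1)$.

**Information and observations.** There are $n$ nodes. Node $i$ has a nonempty neighborhood $N_i$, which may contain $i$, and degree $d_i=|N_i|$. The network is *undirected* if $j\in N_i$ implies $i\in N_j$.

Agent $(i,t)$ sees the actions $a_{j,t-\ell}$ for $j\in N_i$ and $1\le\ell\le m$. She also sees $s_{i,t}=\theta_t+\eta_{i,t}$, where $\eta_{i,t}\sim\mathcal N(0,1/\tau_i)$. All shocks $\nu_t,\eta_{i,t}$ are independent. Signals are *homogeneous* if every $\tau_i$ equals the same $\tau$. As in DGH's main analysis of aggregation, **we take memory $m=1$ unless we say otherwise.**

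**Preferences and best responses.** Agent $(i,t)$ minimizes $\mathbb E(a_{i,t}-\theta_t)^2$. We use DGH's diffuse-prior updating rule, their equation (3.1). Call a linear combination *affine* if its coefficients sum to one. The action is the affine combination of $s_{i,t}$ and the observations $\rho^\ell a_{j,t-\ell}$ with the least mean squared error.

## 3. Updating and equilibrium

### 3.1. Best responses

Write $\langle X,Y\rangle$ for covariance and $\|X\|^2$ for variance, and let $\alpha_{i,t}=a_{i,t}-\theta_t$. An *equilibrium* consists of time-invariant weights and a time-invariant covariance matrix of errors, such that the weights are best responses to the matrix and reproduce it. One always exists (DGH, Proposition 1).

The *social signal* $r_{i,t}$ is the best affine estimate of $\theta_{t-1}$ from the observations $\rho^{\ell-1}a_{j,t-\ell}$. Put
$$e_{i,t}=r_{i,t}-\theta_{t-1},\qquad \kappa_i=\|e_{i,t}\|^2,\qquad P_i=1+\rho^2\kappa_i .$$
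We call $\kappa_i$ the *aggregation error*. DGH denote it by $\widehat\kappa_i^2$.

The variable $e_{i,t}$ is the point of least norm in the affine span of the observed errors. It is characterized by
$$\langle e_{i,t},\alpha_{j,t-1}\rangle=\kappa_i\qquad\text{for all }j\in N_i. \tag{1}$$
The optimal weights are unique, because each observed action contains its own independent noise.

The forecast $\rho r_{i,t}$ of $\theta_t$ has error $\rho e_{i,t}-\nu_t$, with variance $P_i$. Weighting this forecast and the private signal by their precisions gives, for any $m$,
$$(1+\tau_iP_i)\,\alpha_{i,t}=\rho e_{i,t}-\nu_t+\tau_iP_i\,\eta_{i,t}. \tag{2}$$
In particular, $\|\alpha_{i,t}\|^2\le1/\tau_i$.

### 3.2. A disturbance that cannot be filtered out

Most of our lower bounds come from finding a disturbance that moves all of an agent's observations equally.

**Lemma 1.** Fix an equilibrium, a node $i$ and a real number $\bar\tau$. Let $X$ be a centered variable of finite variance, determined by shocks dated before $t$. Define
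$$y_j=1-\frac{\bar\tau\,(1+\rho^2\langle e_{j,t},X\rangle)}{\tau_jP_j},\qquad 
Y=\bar\tau\rho X-(1+\bar\tau)\nu_t+\sum_{j\in N_i}\tau_jy_j\eta_{j,t}.$$
For any $m$, we have $\langle\alpha_{j,t},Y\rangle=1$ for all $j\in N_i$. For $m=1$,
$$\frac1{\kappa_i}\le\|Y\|^2=(1+\bar\tau)^2+\rho^2\bar\tau^2\|X\|^2+\sum_{j\in N_i}\tau_jy_j^2. \tag{3}$$

With homogeneous signals we always take $\bar\tau=\tau$, so that
$$y_j=\frac{\rho^2\big(\kappa_j-\langle e_{j,t},X\rangle\big)}{P_j}. \tag{4}$$

## 4. When does equilibrium learning aggregate information?

### 4.1. Signal diversity is necessary on undirected networks

**Definition 1.** Let $H_i=d_i/\sum_{j\in N_i}\tau_j^{-1}$ be the harmonic mean of the precisions in $N_i$. The *diversity index* of node $i$ is
$$D_i=\sum_{j\in N_i}(\tau_j-H_i)=\sum_{j\in N_i}\frac{(\tau_j-H_i)^2}{\tau_j}=\min_{\bar\tau}\sum_{j\in N_i}\frac{(\tau_j-\bar\tau)^2}{\tau_j}.$$

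**Theorem 1.** Consider any network, any precisions and any equilibrium.

(a) If all neighbors of $i$ observe some common node $k$, then
$$\frac1{\kappa_i}\le D_i+(1+H_i)^2+\frac{\rho^2H_i^2}{\tau_k}.$$
On an undirected network this holds for every $i$, with $k=i$.

(b) If all neighbors of $i$ have the same neighborhood, then $1/\kappa_i\ge D_i$.

The proof, in Appendix A, extends the calculation in the introduction. Homogeneous signals give $D_i=0$, and hence the following bound.

**Corollary 1.** With homogeneous signals, on every undirected network and in every equilibrium, every agent has
$$\kappa_i\ge\frac1{(1+\tau)^2+\rho^2\tau}.$$

The last expression in Definition 1 shows that $D_i$ cannot fall when $N_i$ grows. Applying part (b) to the complete network, where everyone observes everyone, gives a second corollary.

**Corollary 2.** Fix precisions in $[\tau_{\min},\tau_{\max}]$. In any equilibrium on any undirected network, $1/\kappa_i$ exceeds its value in any equilibrium on the complete network by at most $(1+\tau_{\max})^2+\rho^2\tau_{\max}^2/\tau_{\min}$.

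The obstruction survives a few one-way links. It also applies to dense directed random networks, including directed Erdős–Rényi graphs.

**Proposition 1.** Let signals be homogeneous.

(a) If at most $L$ neighbors of $i$ fail to observe $i$, then in every equilibrium
$$1/\kappa_i\le(1+\tau)^2+\rho^2\tau+(\sqrt\tau+\tfrac12)^2L.$$

(b) Consider a directed stochastic block model with fixed positive type shares and fixed link probabilities. Suppose some type is observed with positive probability by every type. There is $c>0$ such that, with probability tending to one as $n\to\infty$, every equilibrium has $\kappa_i\ge c$ for all $i$.

### 4.2. How much signal diversity is sufficient?

Fix $\tau_A>\tau_B>0$ and let $\Delta=\tau_A-\tau_B$.

**Definition 2.** A network with a profile of precisions is *$d$-diverse* if every node observes at least $d$ nodes of precision at least $\tau_A$, and at least $d$ nodes of precision at most $\tau_B$.

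**Theorem 2.** Let $d\ge4$. The constants $C,c>0$ below depend only on $\rho,\tau_A,\tau_B$.

(a) If $\Delta>2|\rho|$, then in every equilibrium of every $d$-diverse network,
$$\max_i\kappa_i\le\frac{2\Delta+8\tau_B}{(\Delta^2-4\rho^2)\,d}.$$

(b) If $\Delta=2|\rho|$, then in every such equilibrium $\max_i\kappa_i\le C/\sqrt d$.

(c) If $\Delta<2|\rho|$, there is a $d$-diverse network on $4d$ nodes on which, in every equilibrium, at least a quarter of the nodes have $\kappa_i\ge c$. If $\Delta<\sqrt2\,|\rho|$, this network can be taken undirected.

Parts (a) and (b) hold for every memory $m$.

**Discussion of the proof.** When errors are small, an agent removes the old state by differencing the two groups and dividing by $\Delta$. She then inherits the error $\rho(e_A-e_B)/\Delta$, where $e_A$ and $e_B$ are the groups' average social errors.

DGH's Theorem 1 requires both precisions to occur within one network type. The two groups then have nearly the same sources, so $e_A-e_B$ is negligible. In a general network $e_A$ can be close to $-e_B$, and errors are multiplied by $2|\rho|/\Delta$ each period. Appendix B shows that this factor governs all equilibria, including any in which errors are not small.

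### 4.3. Aggregation under homogeneous signals

We now allow arbitrary directed networks, and measure performance by the largest aggregation error. This criterion excludes the familiar device of leaving some agents uninformed so that others can read their signals (Sgroi, 2002).

**Theorem 3.** Let signals be homogeneous. There are $c,C>0$, depending only on $\rho$ and $\tau$, such that the following hold.

(a) On every network with all $d_i\le d$, every equilibrium has $\max_i\kappa_i\ge c\,d^{-1/3}$.

(b) For every sufficiently large $d$, some network with at most $4d$ nodes and all $d_i\le d$ has an equilibrium with $\max_i\kappa_i\le C\,d^{-1/3}$. The network is strongly connected, and each node observes, and is observed by, exactly a quarter of the nodes.

**Discussion of the proof.** The network has two communities. In equilibrium, actions in one are shifted by a common error $Z$, and actions in the other by $-Z$. Nodes of role $B$ observe both communities, so the shift cancels for them. Each node of role $A$ observes only one community and cannot detect the shift. The two roles therefore combine their observations in nearly the same way. But $A$-nodes obtain less accurate social signals, and so rely more on their private signals.

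An observer now averages over $A$-nodes that watch opposite communities. The shift cancels again. She is left with two groups that have nearly the same average social signal but weight it differently, which is the configuration DGH obtain from signal diversity.

The difference in weights is of order $\kappa$. Exploiting it with $d$ observations gives an error of order $1/(d\kappa^2)$, so consistency requires $\kappa\asymp d^{-1/3}$. Appendix C arranges for sampling noise to regenerate the shift every period.

Part (b) is an existence result, and the network depends on $(\rho,\tau)$. We do not claim that the equilibrium is unique or dynamically stable.

## 5. Related literature

The model, the notion of aggregation error, and the idea of filtering by comparing two groups are due to DGH. Earlier network models with a changing state include Frongillo, Schoenebeck and Tamuz (2011) and Shahrampour, Rakhlin and Jadbabaie (2013). Corollary 1 extends the failure of aggregation in DGH's Proposition 2 to all undirected networks. Together with Theorem 3, it answers for $m=1$ the question left open after their Theorem 2.

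The closest antecedent of Theorem 1 is Example 2 of Dasaratha and He (2019), which builds on Eyster and Rabin (2014). There the state is fixed, and an agent gains little from many neighbors who all observe the same predecessors. Those neighbors have identical social information. In Theorem 1 they need share only one observation, and the rest of their information is unrestricted.

Lemma 1 is an instance of the classical Cauchy–Schwarz argument behind the Cramér–Rao bound. Orthogonality conditions like (1) are also central to Kearns, Roth and Ryu (2026). What is new here is the choice of $Y$, which cancels each neighbor's endogenous weights exactly.

Vives (1993) finds that precision about a fixed state grows as the cube root of time. The exponent in Theorem 3 reflects a similar balance: the informative part of behavior is proportional to the current error. Thresholds of other kinds appear in Khan and Jadbabaie (2011), for tracking unstable systems with designed estimators, and in Huo and Pedroni (2023), for learning from past aggregates.

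## 6. Discussion and extensions

### 6.1. Longer memory

The assumption $m=1$ matters for Theorem 1. Take $m=2$ and a star with $d$ leaves and homogeneous signals, whose center, node $0$, also observes itself. The action $a_{0,t-1}$ already uses $a_{0,t-2}$ optimally, so it is each leaf's social signal at time $t$. Agent $(0,t+1)$ sees $a_{0,t-1}$, subtracts it from the leaves' actions, and recovers their private signals. Her error is at most $1/(\tau d)$.

For the worst-off agent, homogeneity still costs a power of $d$ under any finite memory.

**Proposition 2.** Let signals be homogeneous and $m\ge2$. There is $c=c(\rho,\tau,m)>0$ such that, on every network with all $d_i\le d$, every equilibrium has $\max_i\kappa_i\ge c\,d^{-1+1/m}$.

We do not know whether this exponent is sharp. Nor do we know whether all errors can vanish on undirected networks when $m\ge2$.

### 6.2. The stationary prior

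The failure of aggregation on undirected networks does not depend on the diffuse prior.

**Proposition 3.** Let $|\rho|<1$, and let actions be conditional expectations under the stationary law of the state, whose variance is $v=1/(1-\rho^2)$. With homogeneous signals, every stationary linear equilibrium on an undirected network has
$$1/\kappa_i\le(1+\tau)^2+\tau(1+\tau v)/\rho^2\qquad\text{for all }i.$$

## Appendix A. Lemma 1 and its consequences

### A.1. Proof of Lemma 1

The variables $e_{j,t}$ and $X$ are independent of the time-$t$ shocks. By (2),
$$(1+\tau_jP_j)\langle\alpha_{j,t},Y\rangle=\bar\tau\rho^2\langle e_{j,t},X\rangle+1+\bar\tau+\tau_jP_jy_j=1+\tau_jP_j .$$
When $m=1$, the error $e_{i,t+1}$ is an affine combination of the $\alpha_{j,t}$ with $j\in N_i$. Hence $1=\langle e_{i,t+1},Y\rangle\le\sqrt{\kappa_i}\,\|Y\|$. The terms of $Y$ are independent, which gives the formula for $\|Y\|^2$. ∎

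### A.2. Proof of Theorem 1

(a) Take $X=\alpha_{k,t-1}$ and $\bar\tau=H_i$. By (1), $\langle e_{j,t},X\rangle=\kappa_j$ for all $j\in N_i$. Thus $y_j=1-H_i/\tau_j$ and $\sum_j\tau_jy_j^2=D_i$. Now apply (3) with $\|X\|^2\le1/\tau_k$.

(b) We may assume $D_i>0$. The neighbors of $i$ share one social signal and one value $P$ of $P_j$. Give neighbor $j$ the weight
$$\frac{(1-H_i/\tau_j)(1+\tau_jP)}{PD_i}.$$
Since $\sum_j(1-H_i/\tau_j)=0$, these weights sum to one. By (2), the resulting error is $D_i^{-1}\sum_j(\tau_j-H_i)\eta_{j,t}$, which has variance $1/D_i$. ∎

### A.3. Proof of Proposition 1

We use the bounds $\rho^2\kappa_j/P_j\le1$ and $\rho^2\sqrt{\kappa_j}/P_j\le1/2$.

(a) Take $X=\alpha_{i,t-1}$. By (1) and (4), $y_j=0$ if $j$ observes $i$. Otherwise $|y_j|\le1+\|X\|/2\le1+1/(2\sqrt\tau)$. Apply (3).

(b) Let $T$ be the set of nodes of the given type, and let $p_j>0$ be the probability that $j$ observes a given member of $T$. Let $E$ be the $n\times|T|$ matrix with entries $E_{jk}=\mathbf 1\{k\in N_j\}-p_j$.

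A matrix with at most $n$ rows and columns and independent centered entries in $[-1,1]$ has operator norm at most $C_1\sqrt n$ with probability tending to one (Vershynin, 2018, Theorem 4.4.5). Excluding self-links changes the norm by at most one. By Hoeffding's inequality, $|N_j\cap T|\ge c_1n$ for all $j$ with probability tending to one. Condition on both events, and fix any equilibrium.

Let $X$ and $X_j$ be the averages of $\alpha_{k,t-1}$ over $T$ and over $N_j\cap T$. Then
$$X_j-X=\frac1{|N_j\cap T|}\sum_{k\in T}E_{jk}(\alpha_{k,t-1}-X),
\qquad\text{so}\qquad
\sum_{j=1}^n\|X_j-X\|^2\le\frac{\|E\|_{\rm op}^2}{c_1^2n^2}\cdot\frac n\tau=O(1).$$
By (1), $\kappa_j=\langle e_{j,t},X_j\rangle$. So (4) gives $|y_j|\le\|X_j-X\|/2$, and the right side of (3) is bounded uniformly in $i$ and $n$. ∎

### A.4. Proofs of Theorem 3(a) and Proposition 2

Let $K=\max_j\kappa_j$. With $X=0$, the variable $Y$ of Lemma 1 satisfies
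$$\|Y\|^2\le(1+\tau)^2+\tau\rho^4dK^2. \tag{5}$$
For $m=1$ this gives $1\le(1+\tau)^2K+\tau\rho^4dK^3$. One of the two terms is at least $1/2$, which proves Theorem 3(a).

Now let $m\ge2$. If $K\ge d^{-1/2}$ we are done, so assume $dK^2\le1$. Fix $i$ and put $s_0=t-m+1$. Let $Y_{s_0}$ be the variable of Lemma 1 at date $s_0$ with $X=0$. For $s_0<s\le t$, let $Y_s$ be the variable at date $s$ with $X=-Y_{s-1}/\rho^2$. We claim that
$$\langle\rho^{s-s'}a_{j,s'}-\theta_s,\;Y_s\rangle=1\qquad(j\in N_i,\ s_0\le s'\le s).$$
For $s'=s$ this is Lemma 1. For $s'<s$, the error equals $\rho W-\nu_s$, where $W$ is determined before date $s$ and $\langle W,Y_{s-1}\rangle=1$ by induction. Its covariance with $Y_s$ is $-\tau+(1+\tau)=1$. This proves the claim, and hence $1/\kappa_i\le\|Y_t\|^2$.

By (5), $\|Y_{s_0}\|^2\le C$. At later dates, (4) gives $|y_j|\le K+\sqrt K\,\|Y_{s-1}\|$, so
$$\|Y_s\|^2\le C+C(1+dK)\|Y_{s-1}\|^2.$$
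Therefore $1/K\le C'(1+dK)^{m-1}$. If $dK\le1$, then $K$ is bounded below by a constant. Otherwise $K^m\ge c\,d^{-(m-1)}$. ∎

### A.5. Proof of Proposition 3

Now $r_{j,t}$ is the conditional expectation of $\theta_{t-1}$ given the observed actions. Equation (2) still holds, and so does the first assertion of Lemma 1.

Write $a=a_{i,t-1}$. For $j\in N_i$ we have $\langle e_{j,t},a\rangle=0$ and $\langle e_{j,t},-\theta_{t-1}\rangle=\kappa_j$. Take
$$X=\frac{v}{\rho^2\|a\|^2}\,a-\theta_{t-1}.$$
All $y_j$ vanish, so $Y=\tau\rho X-(1+\tau)\nu_t$. Since $\langle\theta_{t-1},a\rangle=\|a\|^2$,
$$\langle\theta_t,Y\rangle=\tau\rho^2(v/\rho^2-v)-(1+\tau)=-1.$$
It follows that $\langle a_{j,t},Y\rangle=0$ for all $j\in N_i$. Thus $\langle e_{i,t+1},Y\rangle=1$, and $1/\kappa_i\le(1+\tau)^2+\tau^2\rho^2\|X\|^2$.

Finally, $\|X\|^2\le v^2/(\rho^4\|a\|^2)$. Also $\|a\|^2\ge\tau v^2/(1+\tau v)$, the variance explained by the private signal alone. Substituting gives the result. ∎

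## Appendix B. Proof of Theorem 2

Write $u_j=\tau_jP_j$.

### B.1. Parts (a) and (b)

Assume $\Delta\ge2|\rho|$ and fix an equilibrium. Put $K=\max_j\kappa_j$, $R=\sqrt K$ and $\bar P=1+\rho^2K$. For a given node $i$, choose sets $A,B\subseteq N_i$ of $d$ high-precision and $d$ low-precision neighbors. A bar with subscript $A$ or $B$ denotes an average over that set.

**Step 1: A preliminary bound.** By (2), $\alpha_{j,t}$ is the sum of $(\rho e_{j,t}-\nu_t)/(1+u_j)$ and independent noise of variance at most $1/\tau_j$. The first term has norm $\sqrt{P_j}/(1+\tau_jP_j)\le1/(2\sqrt{\tau_j})$. So averaging the actions in $A$ gives error variance at most $(1/4+1/d)/\tau_A$. Since $i$ is arbitrary and $d\ge4$,
$$2\tau_AK\le1. \tag{6}$$

**Step 2: The two groups behave differently.** Let $x=\sqrt{\bar\kappa_A}\le R$ and $g=\bar u_A-\bar u_B$. Then
$$g\ge\tau_A(1+\rho^2x^2)-\tau_B\bar P=\Delta\bar P-\tau_A\rho^2(R^2-x^2).$$
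By (6) and $\rho^2\le\Delta/2$,
$$\tau_A\rho^2(R^2-x^2)\le2\tau_A\rho^2R(R-x)\le\frac{\rho^2(R-x)}R\le\Delta\bar P\,\frac{R-x}{2R}.$$
Hence
$$g\ge\Delta\bar P\,\frac{R+x}{2R}\ge\frac{\Delta\bar P}2. \tag{7}$$

**Step 3: A feasible estimate.** Put weight $(1+u_j)/(dg)$ on each $j\in A$ and weight $-(1+u_j)/(dg)$ on each $j\in B$. These weights sum to one. By (2), the error is
$$\frac{\rho(\bar e_A-\bar e_B)}g+\frac1{dg}\Big(\sum_{j\in A}u_j\eta_{j,t}-\sum_{j\in B}u_j\eta_{j,t}\Big).$$
We have $\|\bar e_A\|\le x$ and $\|\bar e_B\|\le R$. By (7), the first term has norm at most $2|\rho|R/(\Delta\bar P)$. The second term is independent of the first, and its variance is
$$\frac{\sum_{j\in A\cup B}u_jP_j}{d^2g^2}\le\frac{\bar P}d\Big(\frac1g+\frac{2\bar u_B}{g^2}\Big)\le\frac{C_0}d,\qquad C_0=\frac{2\Delta+8\tau_B}{\Delta^2}.$$
The last inequality uses (7) and $\bar u_B\le\tau_B\bar P$.

The agent's social signal is at least as accurate as this estimate, for any $m$. Therefore
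$$K\le\frac{4\rho^2}{\Delta^2}\cdot\frac K{\bar P^2}+\frac{C_0}d .$$
Part (a) follows from $\bar P\ge1$. If $\Delta=2|\rho|$, then (6) gives $\bar P\le5/4$, and
$$C_0/d\ge K(1-\bar P^{-1})\ge\tfrac45\rho^2K^2.$$
This proves (b).

### B.2. Part (c)

Take four blocks $A_+,A_-,B_+,B_-$ of $d$ nodes each. Nodes in $A_\pm$ have precision $\tau_A$, and nodes in $B_\pm$ have precision $\tau_B$. We use two networks:

| Network | $A_\pm$ observes | $B_\pm$ observes |
|---|---|---|
| Directed | $A_\pm\cup B_\mp$ | $A_\pm\cup B_\mp$ |
| Undirected | $A_\pm\cup B_\pm$ | $A_\pm\cup B_\mp$ |

Let $Q$ be the $4\times4$ matrix whose row for each block has $1$ at the $A$-block it observes, $-1$ at the $B$-block it observes, and zeros elsewhere. Consider vectors with values $\pm a$ on $A_\pm$ and $\pm b$ on $B_\pm$. In the directed network, $Q$ maps $(a,b)$ to $(a+b,a+b)$, so it has eigenvalue $2$. In the undirected network, it maps $(a,b)$ to $(a-b,a+b)$, so it has eigenvalues $1\pm\mathrm i$. Under the respective hypotheses, $\rho Q/\Delta$ has spectral radius greater than one.

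In any equilibrium, the nodes of a block share a social signal, so their errors are exchangeable. Optimal weights are therefore constant on each observed block. Indexing by blocks, (2) gives a matrix $F$ with
$$e_{k,t+1}=\sum_lF_{kl}\,(\rho e_{l,t}-\nu_t+u_l\bar\eta_{l,t}),\qquad\sum_lF_{kl}(1+u_l)=1,$$
where row $k$ is supported on the two blocks that $k$ observes. The coefficient on $\nu_t$ shows that $(\sum_lF_{kl})^2\le\kappa_k$.

Suppose $\max_k\kappa_k\to0$ along some sequence of values of $d$ and equilibria. Then $u_l\to\tau_l$ and the row sums of $F$ tend to zero, which forces $F\to Q/\Delta$. So eventually $\rho F$ has an eigenvalue $\lambda$ with $|\lambda|>1$. Let $w$ be a corresponding left eigenvector, and put $\psi_t=\sum_kw_ke_{k,t}$. Then
$$\psi_{t+1}=\lambda\psi_t+\frac\lambda\rho\sum_lw_l(u_l\bar\eta_{l,t}-\nu_t).$$
The last term is nonzero and independent of $\psi_t$. Hence $\mathbb E|\psi_{t+1}|^2>\mathbb E|\psi_t|^2$, contradicting stationarity. So there is $c>0$ such that some block always has error at least $c$. ∎

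## Appendix C. Proof of Theorem 3(b)

We define the network, reduce equilibrium to equations in $2\times2$ matrices, rescale these equations, and solve them by the implicit function theorem.

### Step 1: The network

Let $q\ge3$, and let $M$ be a positive multiple of $2q$. There are $8q$ *cells* $(c,z,y)$, with *community* $c\in\{\pm1\}$, *class* $z\in\{\pm1\}$ and position $y\in\mathbb Z_{2q}$. Each cell contains $M$ nodes of role $A$ and $M$ nodes of role $B$. Every node observes all members of $2q$ cells, as follows.

- The $A$-nodes of each cell are divided equally between labels $f\in\{\pm1\}$. An $A$-node in community $c$ with label $f$ observes the cells $(f,c,y)$ for all $y\in\mathbb Z_{2q}$.
- The $B$-nodes of each cell are divided equally among labels $\ell\in\mathbb Z_{2q}$. A $B$-node in community $c$ with label $\ell$ observes the cells $(\pm1,-c,\ell)$, and the cells $(\pm1,c,y)$ for $y=\ell+1,\dots,\ell+q-1$.

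There are $n=16qM$ nodes, each of degree $4qM$. Put $\varepsilon=2/q$, $\chi_A=1$ and $\chi_B=1-\varepsilon$. Let $f_j$ be the label of $j$ if $j$ has role $A$, and let $f_j=0$ otherwise. Counting gives two facts.

**(F1)** Over the cells observed by a role-$k$ node $j$ in community $c$, the average community is $f_j$ and the average class is $\chi_kc$.

**(F2)** Among the role-$k$ nodes of a cell in community $c$, the fraction that observe a given cell of class $z$ is $(1+\chi_kcz)/4$.

By (F2), every node is observed by exactly $n/4$ nodes. Moreover, the $B$-nodes of any one cell together observe everyone, so the network is strongly connected.

### Step 2: Reduction to two roles

**Lemma 2.** Suppose that, for $k\in\{A,B\}$, we have numbers $\kappa_k\ge0$ and vectors $\omega_k\in\mathbb R^{\{A,B\}}$ whose entries sum to one. Put
$$b_k=\frac1{1+\tau(1+\rho^2\kappa_k)},\qquad\gamma_k=\frac{(1-b_k)^2}\tau,\qquad\Gamma=\frac{\operatorname{diag}(\gamma_A,\gamma_B)}{2qM}.$$
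Suppose that positive semidefinite matrices $\Sigma$ and $S$ satisfy
$$\Sigma_{kl}=b_kb_l\big(1+\rho^2\omega_k^\top(\Sigma+\Gamma/4)\,\omega_l\big),\qquad S_{kl}=\tfrac14\rho^2b_kb_l\chi_k\chi_l\,\omega_k^\top\Gamma\omega_l, \tag{8}$$
$$(\Sigma+\Gamma)\,\omega_B=\kappa_B\mathbf 1,\qquad(\Sigma+\Gamma+S)\,\omega_A=\kappa_A\mathbf 1. \tag{9}$$
Then there is an equilibrium in which every role-$k$ node has aggregation error $\kappa_k$.

*Proof.* Let each role-$k$ node form her social signal by applying $\omega_k$ to the average $A$-action and the average $B$-action that she observes. Let her put weight $1-b_k$ on her private signal.

*Stationarity.* For a cell $p$, let $\zeta_p\in\mathbb R^2$ have $k$th entry equal to $1-b_k$ times the average current signal noise of the cell's role-$k$ nodes. These vectors are independent, with covariance $2q\Gamma$. Say that errors are in *standard form* if the two role averages in each cell $p=(c,z,y)$ are
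$$U+cZ+\zeta_p.$$
Here $U$ and $Z$ are centered Gaussian vectors with covariances $\Sigma$ and $S$, independent of each other and of current signal noise.

Start from errors in standard form. Let $\bar\zeta$ and $\phi$ be the averages of $\zeta_p$ and of $z\zeta_p$ over all cells. They are independent, each with covariance $\Gamma/4$. In the next period, a role-$k$ node $j$ in community $c_j$ has social error
$$e_j=\omega_k^\top\Big(U+f_jZ+\frac1{2q}\sum_{p\text{ observed by }j}\zeta_p\Big)=\omega_k^\top(U+\bar\zeta+\chi_kc_j\phi)+\delta_j,$$
where the second equality defines $\delta_j$. By (F1), $\delta_j$ is uncorrelated with $U$, $\bar\zeta$ and $\phi$. By (F2) and the equal division of labels, the $\delta_j$ sum to zero over the role-$k$ nodes of each cell.

With primes denoting the next period, the action errors are
$$\alpha_j'=U_k'+c_jZ_k'+\rho b_k\delta_j+(1-b_k)\eta_j', \tag{10}$$
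$$U_k'=b_k\big(\rho\,\omega_k^\top(U+\bar\zeta)-\nu'\big),\qquad Z_k'=\rho b_k\chi_k\,\omega_k^\top\phi. \tag{11}$$
The vectors $U'$ and $Z'$ are independent, and by (8) their covariances are $\Sigma$ and $S$. So the new errors are again in standard form. Their full joint law (10) depends only on the law of the previous cell averages, and it therefore repeats in every later period.

*Optimality.* Consider a role-$k$ node $i$ observing errors of the form (10). Her two averages equal $U'+f_iZ'$ plus independent noise of covariance $\Gamma$. Their covariance matrix is $\Sigma+f_i^2S+\Gamma$. The error of a role-$l$ neighbor $j$ differs from her role-$l$ average by
$$(c_j-f_i)Z_l'+\rho b_l\delta_j+(1-b_l)(\eta_j'-\bar\eta_l'),$$
where $\bar\eta'_l$ averages over her role-$l$ neighbors.

This difference is uncorrelated with both averages. For the first term, this is because either $c_j=f_i$ or $f_i=0$. For the second, $\delta_j$ is uncorrelated with $U'$, $Z'$ and current noise. The third is the deviation of an i.i.d. variable from its sample mean.

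By (9), her social error thus has covariance $\kappa_k$ with every observed error. This is the optimality condition (1). Her weight on the private signal is the one required by (2). ∎

### Step 3: Rescaling

Put $\xi=q^2/(16M)$, so that $\Gamma=\varepsilon^3\xi\operatorname{diag}(\gamma_A,\gamma_B)$. Represent a vector $(v_A,v_B)$ by the new coordinates $\big(v_B,\,(v_A-v_B)/\varepsilon\big)$. Then $\mathbf 1$ becomes $(1,0)$, and weights summing to one become vectors with first entry one. All vectors and matrices below are written in these coordinates.

Introduce four unknowns $\kappa,\beta,x,\lambda$ by
$$b_B=b=\frac1{1+\tau(1+\rho^2\kappa)},\qquad b_A=(1-\varepsilon\beta)b,\qquad\omega_B=(1,x),\qquad\omega_A=(1,x+\varepsilon\lambda).$$
Then $\Gamma=\varepsilon G$, and (11) reads $U'=T(U+\bar\zeta)-b\nu'w$ and $Z'=R\phi$, where
$$G=\xi\begin{pmatrix}\varepsilon^2\gamma_B&-\varepsilon\gamma_B\\-\varepsilon\gamma_B&\gamma_A+\gamma_B\end{pmatrix},\qquad w=\begin{pmatrix}1\\-\beta\end{pmatrix},$$
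$$T=\rho b\begin{pmatrix}1&x\\-\beta&-\beta x+(1-\varepsilon\beta)\lambda\end{pmatrix},\qquad 
R=\rho b\begin{pmatrix}1-\varepsilon&(1-\varepsilon)x\\1-\beta&(1-\beta)x+(1-\varepsilon\beta)\lambda\end{pmatrix}.$$
So (8) becomes
$$\Sigma=T(\Sigma+\varepsilon G/4)T^\top+b^2ww^\top,\qquad S=\varepsilon J,\quad\text{where } J=RGR^\top/4. \tag{12}$$
When $T$ has spectral radius below one, (12) determines $\Sigma$ as a smooth function of $(\kappa,\beta,x,\lambda,\varepsilon,\xi)$. It is positive semidefinite when $\varepsilon,\xi\ge0$.

Let $\Omega=\Sigma+\varepsilon G$, and consider the four equations
$$(\Omega\omega_B)_2=0,\qquad\omega_B^\top\Omega\omega_B=\kappa,\qquad\lambda\Omega_{22}+(J\omega_A)_2=0,\qquad\beta=\tau\rho^2b_A\,\omega_B^\top J\omega_A. \tag{13}$$

For $\varepsilon=2/q$ these imply the hypotheses of Lemma 2. The first two give $\Omega\omega_B=(\kappa,0)$, so we set $\kappa_B=\kappa$. The third then gives $(\Omega+S)\omega_A=(\kappa_A,0)$, where
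$$\kappa_A=\omega_B^\top(\Omega+S)\omega_A=\kappa+\varepsilon\,\omega_B^\top J\omega_A. \tag{14}$$
This is (9). Both $\kappa_A$ and $\kappa_B$ are values of positive semidefinite quadratic forms, so they are nonnegative. The fourth equation gives
$$1+\tau(1+\rho^2\kappa_A)=\frac1b+\frac{\varepsilon\beta}{b_A}=\frac1{b_A},$$
which is the required relation between $b_A$ and $\kappa_A$.

### Step 4: A nondegenerate solution at $\varepsilon=0$

The system (12)–(13) is also defined at $\varepsilon=0$. There, put $\mu=(1-\beta)x+\lambda$ and $a=\rho^2\xi\gamma_B/2>0$. Then $J=ab^2(x,\mu)^\top(x,\mu)$, and the last two equations of (13) read
$$\lambda\Sigma_{22}+ab^2\mu x(1+\mu)=0,\qquad\beta=\tau\rho^2b^3a\,x^2(1+\mu)^2. \tag{15}$$

Consider the point
$$\varepsilon=0,\qquad\kappa=\lambda=0,\qquad\beta=x=1,\qquad\xi=\xi^*:=\frac{2(1+\tau)^5}{\tau^2\rho^4}.$$
At this point $T^2=0$, so $T$ has spectral radius below one nearby. Also $Tw=0$, so $\Sigma=b^2ww^\top$ and $\Sigma\omega_B=0$. Finally, $\mu=0$, $b=1/(1+\tau)$ and $\gamma_B=\tau b^2$, so $\tau\rho^2b^3a=1$. Hence the point solves (13).

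We show that the Jacobian of (13) in $(\kappa,\beta,x,\lambda)$ is nonsingular there. Let dots denote a direction in its kernel. At $\varepsilon=0$,
$$\Sigma=b^2\sum_{r\ge0}(T^rw)(T^rw)^\top.$$
Since $Tw$ vanishes at our point, the terms with $r\ge1$ are of second order. To first order, the first two equations of (13) are therefore
$$-b^2\beta(1-\beta x)=0,\qquad b^2(1-\beta x)^2=\kappa.$$
They give $\dot x=-\dot\beta$ and $\dot\kappa=0$, and so $\dot b=\dot a=0$. Differentiating (15) and the definition of $\mu$ gives
$$\dot\lambda+a\dot\mu=0,\qquad\dot\beta=2\dot x+2\dot\mu,\qquad\dot\mu=\dot\lambda-\dot\beta.$$
Thus $\dot\beta=-(1+a)\dot\mu$ and $3\dot\beta=2\dot\mu$. It follows that $(5+3a)\dot\mu=0$, so the direction is zero.

### Step 5: Conclusion

By the implicit function theorem, (13) has a solution that depends smoothly on $(\varepsilon,\xi)$ near $(0,\xi^*)$. Since $\kappa=0$ at that point, (14) shows that both $\kappa_A$ and $\kappa_B$ are $O(\varepsilon+|\xi-\xi^*|)$.

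For large $q$, let $M$ be the multiple of $2q$ nearest to $q^2/(16\xi^*)$. Then $|\xi-\xi^*|=O(1/q)$. By Lemma 2, the network has an equilibrium in which every aggregation error is $O(1/q)$.

The common degree $4qM$ is asymptotic to $q^3/(4\xi^*)$. Given a large $d$, choose the largest $q$ for which this degree is at most $d$. Then $q\asymp d^{1/3}$, the network has at most $4d$ nodes, and every aggregation error is $O(d^{-1/3})$. ∎
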